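# A short proof of transitivity for the Hochschild fundamental class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso, Jeremías and Lipman attached to every flat map of schemes a fundamental class relating Hochschild homology to Grothendieck duality, and proved that it is transitive. We give a short proof of their theorem in its full generality. The class is the restriction to the diagonal of a single morphism on $X\times X$, and transitivity already holds for these morphisms. Their flat base change theorem follows in the same way.

## 1. Introduction

Fix a noetherian scheme $S$. All schemes are separated and essentially of finite type over $S$; they need not be flat over $S$. Unadorned products are over $S$, with projections $p_1,p_2$, and $\delta_X\colon X\to X\times X$ is the diagonal. We write $D(X)$ for the unbounded derived category of $\mathcal O_X$-modules with quasi-coherent cohomology, and $D^+(X)$ for its bounded-below part. The functors $f^*$, $f_*$, $\otimes$ are derived.

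For a flat map $f\colon X\to Y$, put $\omega_f=f^!\mathcal O_Y$ and $f^{\#}=\omega_f\otimes f^*\colon D(Y)\to D(X)$. (In [AJL2], our $f^!$ and $f^\#$ are written $f^!_+$ and $f^!$.) The *fundamental class* of [AJL2] is a natural transformation
$$c_f\colon \delta_X^*\delta_{X*}f^*\longrightarrow f^{\#}\delta_Y^*\delta_{Y*}.$$
We recall its definition in §2. The main theorem of that paper is the following.

**Theorem A** ([AJL2, Theorem 3.1]). *Let $X\xrightarrow{u}Y\xrightarrow{v}Z$ be flat and let $E\in D(Z)$. Under the canonical isomorphisms $u^*v^*\cong(vu)^*$ and $u^\#v^\#\cong(vu)^\#$,*
$$c_{vu}(E)=u^\#c_v(E)\circ c_u(v^*E).$$

**Previous work.** The only proof I know is the original one [AJL2, §6]. It occupies more than a third of that paper and subdivides one diagram into a great many smaller ones. The authors pose the problem of finding a suitable coherence theorem or a different approach.

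Later work treats neighbouring questions. Lipman and Neeman [LN] compare the class with Verdier's isomorphism for smooth maps. Nayak and Sastry [NS] study transitivity for dualizing complexes, traces and residues. Neeman [Ne] surveys simplified foundations for duality. Reich's coherence theorem [R] covers $f^*$ and $f_*$, but not $\otimes$ or $f^!$.

**What is new.** Put $\Delta_X=\delta_{X*}\mathcal O_X$. We show that $c_f$ is induced by one morphism in $D(X\times X)$,
$$\gamma_f\colon\Delta_X\longrightarrow p_1^*\omega_f\otimes(f\times f)^*\Delta_Y,$$
and prove a refinement of Theorem A. Let $\chi_{u,v}\colon\omega_u\otimes u^*\omega_v\to\omega_{vu}$ be the canonical isomorphism.

**Theorem B.** *For flat $X\xrightarrow{u}Y\xrightarrow{v}Z$,*
$$\gamma_{vu}=(p_1^*\chi_{u,v}\otimes1)\circ\big(1\otimes(u\times u)^*\gamma_v\big)\circ\gamma_u .$$

Two observations make the proof short.

1. Before $\delta_X^*$ is applied, every object can be computed without derived functors from fixed K-flat complexes. The compatibilities among $\otimes$, pullback and closed pushforward can then be checked all at once, on pure tensors (Lemma 1).
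2. One real compatibility with duality remains (Proposition 5). It is a variant of the last proposition of [AJL2], which settles what its authors call the most elusive point of their proof. Like them, we compactify. But we first remove the tensor product from the statement, using the vanishing of negative self-extensions of $\omega_f$.

From [AJL2] we take only the definition of $c_f$. The other inputs are the foundational facts listed in §2 and the formulas for $f^!$ for closed immersions and affine spaces. Working with kernels on $X\times X$ is a familiar idea in Hochschild theory [C], and the use of the diagonal to compute $f^!$ goes back to Verdier [V].

## 2. Foundations and the definition of $c_f$

For a commutative square
$$\begin{array}{ccc}X'&\xrightarrow{\ g'\ }&X\\ {\scriptstyle f'}\downarrow&&\downarrow{\scriptstyle f}\\ Y'&\xrightarrow{\ g\ }&Y\end{array}\tag{1}$$
let $\theta\colon g^*f_*\to f'_*g'^*$ be the base change map. It is adjoint to $f_*\to f_*g'_*g'^*=g_*f'_*g'^*$, and also to $f'^*g^*f_*=g'^*f^*f_*\to g'^*$. It is invertible if (1) is cartesian and $g$ is flat [L, 3.7.2, 3.9.5].

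We use the following standard facts. See [L, §§4.8–4.9] for finite-type maps, and [N, 4.1, 5.3, 5.9] and [AJL1, §§5.7–5.8] for essentially finite-type maps.

**(F1)** Every map is a localizing immersion followed by a proper map. (A localizing immersion is an injective map given locally by localizations of rings. Such maps are flat and stable under base change.) There is a pseudofunctor $f\mapsto f^!$ on $D^+$ that agrees with $f\mapsto f^*$ on localizing immersions. For proper $f$, it is right adjoint to $f_*$, and the counits satisfy $\operatorname{tr}_{gf}=\operatorname{tr}_g\circ g_*\operatorname{tr}_f$. We write its composition isomorphisms as equalities.

**(F2)** If (1) is cartesian and $g$ is flat, there is an isomorphism $\beta=\beta_f\colon g'^*f^!\to f'^!g^*$, compatible with horizontal and vertical pasting of squares. Moreover:

- (a) if $f$ is proper, then $\operatorname{tr}_{f'}\circ f'_*\beta\circ\theta=g^*\operatorname{tr}_f$;
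- (b) if $f$ is a localizing immersion, then $\beta$ is the canonical isomorphism $g'^*f^*\cong f'^*g^*$;
- (c) if $f$ is proper and $g$ is a localizing immersion, then $\beta$ is the identification $g'^!f^!=f'^!g^!$.

For flat $f$ we also write $\beta_f\colon g'^*\omega_f\to\omega_{f'}$ for its value at $\mathcal O_Y$.

**(F3)** For flat $f$ there is a natural isomorphism $\kappa\colon\omega_f\otimes f^*M\to f^!M$ on $D^+(Y)$, equal to the identity for $M=\mathcal O_Y$. For flat $u,v$, one defines
$$\chi_{u,v}=\kappa(\omega_v)\colon\omega_u\otimes u^*\omega_v\to u^!\omega_v=\omega_{vu}.$$
The isomorphism $u^\#v^\#\cong(vu)^\#$ is $\chi_{u,v}\otimes1$. It commutes with flat base change: if $(u',v')$ is a flat base change of $(u,v)$, with projection $g\colon X'\to X$, then
$$\beta_{vu}\circ g^*\chi_{u,v}=\chi_{u',v'}\circ(\beta_u\otimes u'^*\beta_v).\tag{2}$$

### The definition

For a section $s$ of a flat map $p$, put
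$$\tau(s,p)\colon s_*\mathcal O=s_*s^!p^!\mathcal O\xrightarrow{\operatorname{tr}_s}\omega_p .$$
Let $f\colon X\to Y$ be flat, with graph $\Gamma\colon X\to X\times Y$. Factor $\delta_X$ as $X\xrightarrow{d}X\times_YX\xrightarrow{i}X\times X$, and put $q_1=p_1i$, $q_2=p_2i$. Since $q_2$ is a flat base change of $f$, we have a map
$$\xi_f=\beta_f^{-1}\circ\tau(d,q_2)\colon\ d_*\mathcal O_X\longrightarrow q_1^*\omega_f .$$
Note that $i$ is the base change of $\Gamma$ along the flat map $1\times f$, and $\Gamma$ is the base change of $\delta_Y$ along the flat map $f\times1$. For $E\in D(Y)$, the projection formula and $\theta^{-1}$ give
$$\lambda_f\colon\ \delta_{X*}f^*E\cong i_*(d_*\mathcal O_X\otimes q_2^*f^*E)\xrightarrow{i_*(\xi_f\otimes1)}i_*(q_1^*\omega_f\otimes q_2^*f^*E)\cong i_*q_1^*f^\#E\cong(1\times f)^*\Gamma_*f^\#E,$$
$$\sigma_f\colon\ \Gamma_*f^\#E\cong p_1^*\omega_f\otimes\Gamma_*f^*E\cong p_1^*\omega_f\otimes(f\times1)^*\delta_{Y*}E .$$
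The class $c_f(E)$ is the composite
$$\delta_X^*\delta_{X*}f^*E\xrightarrow{\delta_X^*\lambda_f}\delta_X^*(1\times f)^*\Gamma_*f^\#E\cong\Gamma^*\Gamma_*f^\#E\xrightarrow{\Gamma^*\sigma_f}\Gamma^*\big(p_1^*\omega_f\otimes(f\times1)^*\delta_{Y*}E\big)\cong f^\#\delta_Y^*\delta_{Y*}E .$$

This is the definition $c_f=\mathsf b_f\circ\mathsf a_f$ of [AJL2, §2.2], where $\mathsf a_f$ is the part ending at $\Gamma^*\Gamma_*f^\#E$. Their maps $\int_d^{q_2}$ and $\mathsf B$ are by definition $\tau(d,q_2)\otimes1$ (after the projection formula) and $\beta_f\otimes1$; they combine to give $\xi_f\otimes1$. In $\mathsf b_f$ they distribute $\Gamma^*$ over $\otimes$ before applying $\theta^{-1}$, which gives the same map by naturality.

## 3. Reduction to kernels

Call the following natural maps *elementary*:

- (i) the unit and associativity isomorphisms of $\otimes$, and the isomorphisms $f^*\mathcal O\cong\mathcal O$, $\ f^*g^*\cong(gf)^*$, $\ f^*(M\otimes N)\cong f^*M\otimes f^*N$;
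- (ii) for closed immersions $k,l$, the isomorphism $k_*l_*\cong(kl)_*$ and the left and right projection formulas for $k$;
- (iii) $\theta\colon g^*k_*\to k'_*g'^*$, for a commutative square with $k,k'$ closed immersions and $g$ flat.

Inverses are allowed in (i) and (ii), and in (iii) for cartesian squares. Restriction $M\to k'_*k'^*M$ is the case $g=k=\mathrm{id}$ of (iii).

Consider expressions built from objects $A_1,\dots,A_n$ (each used once, in this order) and structure sheaves, by tensor products, pullbacks, and pushforwards along closed immersions. Call an expression *tame* if a subexpression containing a pushforward is never pulled back along a non-flat map, and never tensored with another such subexpression.

**Lemma 1.** *Consider two chains of elementary maps, applied to subexpressions, that pass only through tame expressions. If they have the same first and the same last expression, their composites are equal.*

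*Proof.* Represent each $A_r$ by a K-flat complex. Pullbacks and tensor products of K-flat complexes are K-flat, and flat pullback and closed pushforward are exact. So a tame expression is computed by the underived operations.

The elementary maps then become the underived maps of the same name. For (i) and for $k_*l_*\cong(kl)_*$ this is how they are constructed. The others are defined from these by the adjunctions $k^*\dashv k_*$, whose derived and underived versions are compatible [L, §§3.2, 3.6].

Pullback is extension of scalars, and closed pushforward is restriction of scalars along a surjection. So each nonzero stalk of a tame expression is generated, over the local ring, by the images of pure tensors $x_1\otimes\dots\otimes x_n$ of germs of the $A_r$. Each underived map in (i)–(iii) sends the image of a pure tensor to the image of the same pure tensor, and hence so do the inverses. No factors are permuted, so no signs occur. The two composites therefore agree on generators. ∎

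From now on we write such chains of isomorphisms as equalities. They are natural, so they can be moved past any other map, and Lemma 1 makes the result unambiguous.

Since $i$ is the base change of $\delta_Y$ along the flat map $f\times f$, we can define
$$\gamma_f\colon\ \Delta_X=i_*d_*\mathcal O_X\xrightarrow{\ i_*\xi_f\ }i_*q_1^*\omega_f=p_1^*\omega_f\otimes(f\times f)^*\Delta_Y .$$
For any scheme $T$ and $M\in D(T)$ we have $\delta_{T*}M=\Delta_T\otimes p_2^*M$. Applying $\delta_T^*$, we identify $\delta_T^*\delta_{T*}M$ with $\delta_T^*\Delta_T\otimes M$.

**Lemma 2.** *With these identifications, $c_f(E)$ is*
$$\delta_X^*\gamma_f\otimes1\colon\ \delta_X^*\Delta_X\otimes f^*E\longrightarrow\omega_f\otimes f^*\delta_Y^*\Delta_Y\otimes f^*E.$$

*Proof.* By naturality of $\delta_X^*(1\times f)^*\cong\Gamma^*$, the map $c_f(E)$ is $\delta_X^*$ applied to $(1\times f)^*\sigma_f\circ\lambda_f$, followed by isomorphisms of type (i).

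In $(1\times f)^*\sigma_f\circ\lambda_f$, every arrow except $i_*(\xi_f\otimes1)$ is a chain of elementary isomorphisms through tame expressions. The projection formula for $i$ turns that one arrow into $i_*\xi_f\otimes1_{p_2^*f^*E}$. Applying Lemma 1 on each side of it gives
$$(1\times f)^*\sigma_f\circ\lambda_f=\gamma_f\otimes1_{p_2^*f^*E}.$$
Now apply $\delta_X^*$. The remaining identifications are of type (i). Lemma 1 covers them once we count $\Delta_X$ and $\Delta_Y$ among the objects $A_r$, since then no pushforward occurs. ∎

**Theorem B implies Theorem A.** Apply $\delta_X^*$ to Theorem B and tensor with $(vu)^*E$. By Lemma 2, the left side becomes $c_{vu}(E)$. The three factors on the right become the isomorphism $u^\#v^\#\cong(vu)^\#$, the map $u^\#c_v(E)$, and the map $c_u(v^*E)$. Again only identifications of type (i) intervene. ∎

## 4. Duality and closed immersions

Consider a commutative square $ht'=th'$ in which $t,t'$ are closed immersions. Let $\varpi\colon1\to t^!t_*$ be the unit, and define the *exchange map*
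$$m\colon\ t'_*h'^!\xrightarrow{\ t'_*h'^!\varpi\ }t'_*h'^!t^!t_*=t'_*t'^!h^!t_*\xrightarrow{\operatorname{tr}_{t'}}h^!t_* .$$
By the triangle identities, $m$ is the unique natural transformation with
$$h^!\operatorname{tr}_t\circ\, m=\operatorname{tr}_{t'}\quad\text{on }\ t'_*h'^!t^!=t'_*t'^!h^!.\tag{3}$$
It has three further properties.

- **(M1)** It is compatible with composition in $h$, because the pasted transformation satisfies (3).
- **(M2)** If the square is cartesian and $h$ is a localizing immersion, then $m=\theta^{-1}$. Indeed, (F2)(a) and (c) say that $\theta^{-1}$ satisfies (3).
- **(M3)** If $h$ and $h'$ are proper, then $\operatorname{tr}_h\circ h_*m=t_*\operatorname{tr}_{h'}$. To see this, precompose $\operatorname{tr}_h\circ h_*\operatorname{tr}_{t'}=\operatorname{tr}_t\circ t_*\operatorname{tr}_{h'}$ with $t_*h'_*h'^!\varpi$.

For the rest of this section, fix a closed immersion $t\colon V\to W$ of flat $Y$-schemes. For a $Y$-scheme $T$, put $T_V=T\times_YV$ and $T_W=T\times_YW$. We write
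$$T_V\xrightarrow{\ t\ }T_W\xrightarrow{\ \pi\ }T,\qquad\rho=\pi t,$$
using the same letters for all $T$. Both $\pi$ and $\rho$ are flat. Let $e\colon\pi^*\to t_*\rho^*$ be restriction.

**Lemma 3.** *For every $Y$-map $h\colon T'\to T$, with base changes $h_V$ and $h_W$, the following square commutes on $D^+(T)$:*
$$\begin{array}{ccc}\pi^*h^!&\xrightarrow{\qquad\beta\qquad}&h_W^!\pi^*\\ {\scriptstyle e}\downarrow&&\downarrow{\scriptstyle h_W^!e}\\ t_*\rho^*h^!&\xrightarrow{\ \ m\,\circ\, t_*\beta\ \ }&h_W^!t_*\rho^*.\end{array}$$

*Proof.* Both rows are compatible with composition in $h$, by (F2) and (M1). So by (F1) we may assume that $h$ is a localizing immersion or is proper.

If $h$ is a localizing immersion, then by (F2)(b) and (M2) all four arrows are chains of elementary maps through tame expressions. Lemma 1 applies.

Suppose $h$ is proper. Put $G=t_*\rho^*$, let $\beta'$ be the bottom arrow, and put $\theta'=t_*\theta\colon Gh_*\to h_{W*}G$. Then
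$$\operatorname{tr}_{h_W}\circ h_{W*}\beta'\circ\theta'=G\operatorname{tr}_h,\qquad h_{W*}e\circ\theta=\theta'\circ e .$$
The first equation follows from (M3) and (F2)(a). In the second, both sides correspond under $\pi^*\dashv\pi_*$ to the unit $h_*\to h_*\rho_*\rho^*$.

Since $\theta$ is invertible, a map $\alpha\colon\pi^*h^!\to h_W^!G$ is determined by
$$\operatorname{tr}_{h_W}\circ h_{W*}\alpha\circ\theta\colon\ \pi^*h_*h^!\longrightarrow G .$$
For $\alpha=\beta'\circ e$ this is $G\operatorname{tr}_h\circ\, e$, by the two equations above. For $\alpha=h_W^!e\circ\beta$ it is $e\circ\pi^*\operatorname{tr}_h$, by (F2)(a). These agree because $e$ is natural. ∎

The next lemma is a weak form of the well-known fact that $\omega_f$ is semidualizing; see [AIL].

**Lemma 4.** *For flat $f$, the complex $R\mathcal Hom(\omega_f,\omega_f)$ has no cohomology in negative degrees.*

*Proof.* The question is local. So let $f$ be given by $A\to P\twoheadrightarrow B$, with $P$ a localization of $A[x_1,\dots,x_n]$. Then $\omega_{P/A}\cong P[n]$ by [V, Theorem 3], so $\omega_f\cong R\operatorname{Hom}_P(B,P)[n]$. The $P$-module $B$ is perfect, because it is $A$-flat and the fibres of $A\to P$ have global dimension at most $n$. Hence $\omega_f$ is bounded and coherent, and
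$$R\operatorname{Hom}_B(\omega_f,\omega_f)\cong R\operatorname{Hom}_P\big(R\operatorname{Hom}_P(B,P),P\big)\cong B.\qquad∎$$

**Proposition 5.** *Let $u\colon X\to Y$ be flat. The following two maps on $X_W$ are equal:*
$$t_*\rho^*\omega_u\xrightarrow{\ t_*\beta_u\ }t_*u_V^!\mathcal O_V\xrightarrow{\ m\ }u_W^!t_*\mathcal O_V,$$
$$t_*\rho^*\omega_u=\pi^*\omega_u\otimes u_W^*t_*\mathcal O_V\xrightarrow{\ \beta_u\otimes1\ }\omega_{u_W}\otimes u_W^*t_*\mathcal O_V\xrightarrow{\ \kappa\ }u_W^!t_*\mathcal O_V .$$

*Proof.* Precompose both with $e\colon\pi^*\omega_u\to t_*\rho^*\omega_u$. Each becomes
$$\pi^*\omega_u\xrightarrow{\ \beta_u\ }u_W^!\mathcal O_W\xrightarrow{\ u_W^!e\ }u_W^!t_*\mathcal O_V .$$
For the first map this is Lemma 3, evaluated at $\mathcal O_Y$. For the second it follows from naturality of $\kappa$ with respect to $\mathcal O_W\to t_*\mathcal O_V$, since $\kappa(\mathcal O_W)$ is the identity.

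So the difference of the two maps factors through the cone of $e$. This cone is $\pi^*\omega_u\otimes I[1]$, where $I$ is the ideal of $X_V$ in $X_W$. The second map is an isomorphism, so the common target is isomorphic to $t_*\rho^*\omega_u$. By adjunction,
$$\operatorname{Hom}\big(\pi^*\omega_u\otimes I[1],\ t_*\rho^*\omega_u\big)\cong\operatorname{Hom}\big(t^*I[1],\ R\mathcal Hom(\rho^*\omega_u,\rho^*\omega_u)\big).$$
On the right, the source lies in degrees $\le-1$. The target lies in degrees $\ge0$ by Lemma 4, since $\rho^*\omega_u\cong\omega_{u_V}$. So this group is zero. ∎

## 5. Proof of Theorem B

We first record how $\xi_f$ pulls back.

**Lemma 6.** *Let $f\colon X\to Y$ and $g\colon T\to X$ be flat. Let $s=(g,1)\colon T\to X\times_YT$, a section of the projection $b\colon X\times_YT\to T$. Then $\tau(s,b)=\beta_f\circ(1\times g)^*\xi_f$.*

*Proof.* The pair $(s,b)$ is the base change of $(d,q_2)$ along $g$. By (F2)(a) for $d$ and naturality of $\operatorname{tr}_s$,
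$$\beta_{q_2}\circ(1\times g)^*\tau(d,q_2)=\operatorname{tr}_s\circ\, s_*(s^!\beta_{q_2}\circ\beta_d)\circ\theta .$$
By pasting, $s^!\beta_{q_2}\circ\beta_d=\beta_{\mathrm{id}}$, which is the identity. So the right side is $\tau(s,b)$, with $\theta$ identifying the sources. On the left, substitute $\tau(d,q_2)=\beta_f\circ\xi_f$ and paste the two base changes of $f$. ∎

**Reduction to $S=Z$.** Let $l\colon X\times_ZX\to X\times X$ and $l'\colon Y\times_ZY\to Y\times Y$ be the inclusions. Write $\bar\gamma$ for the kernels formed over the base $Z$. The maps $\xi$ do not involve the base, so
$$\gamma_u=l_*\bar\gamma_u,\qquad\gamma_v=l'_*\bar\gamma_v,\qquad\gamma_{vu}=l_*\bar\gamma_{vu}.$$
Since $l$ is the base change of $l'$ along the flat map $u\times u$,
$$p_1^*\omega_u\otimes(u\times u)^*l'_*(-)=l_*\big(p_1^*\omega_u\otimes(u\times_Zu)^*(-)\big).$$
Also $(vu\times vu)^*\Delta_Z=l_*\mathcal O$, so $p_1^*\chi_{u,v}\otimes1=l_*p_1^*\chi_{u,v}$. All expressions here are tame. By Lemma 1, the identity over $S$ is $l_*$ applied to the identity over $Z$. So we may take $S=Z$.

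**The case $S=Z$.** Now $\gamma_v=\xi_v$ and $\gamma_{vu}=\xi_{vu}$. Let $d,i,q_1,q_2$ be the maps of §2 attached to $u$. Consider the cartesian squares
$$\begin{array}{ccccc}
X\times_YX&\xrightarrow{\quad i\quad}&X\times X&\xrightarrow{\ p_1\ }&X\\
{\scriptstyle q_2}\downarrow&&\downarrow{\scriptstyle a\,=\,u\times1}&&\downarrow{\scriptstyle u}\\
X&\xrightarrow{\ t\,=\,(u,1)\ }&Y\times X&\xrightarrow{\ r\ }&Y\\
&&\downarrow{\scriptstyle b}&&\downarrow{\scriptstyle v}\\
&&X&\xrightarrow{\ vu\ }&Z
\end{array}$$
where $r$ and $b$ are the projections. Then $ba=p_2$, $\ bt=\mathrm{id}$ and $\delta_X=i\circ d$.

We have $\operatorname{tr}_{\delta_X}=\operatorname{tr}_i\circ\, i_*\operatorname{tr}_d$. Express $\operatorname{tr}_i$ by (3), evaluated at $\omega_b$, and use $t^!\omega_b=\mathcal O_X$. This gives
$$\tau(\delta_X,p_2)=a^!\tau(t,b)\circ m\circ i_*\tau(d,q_2).\tag{4}$$
Both $r$ and $rt=u$ are flat, so Proposition 5 applies with $V=X$ and $W=Y\times X$. Lemma 6 gives $\tau(t,b)=\beta_v\circ(1\times u)^*\xi_v$, and $(1\times u)\circ a=u\times u$. Therefore
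$$\begin{aligned}
\beta_{vu}\circ\xi_{vu}
&=a^!\tau(t,b)\circ m\circ i_*\beta_u\circ i_*\xi_u&&\text{by (4)}\\
&=a^!\tau(t,b)\circ\kappa\circ(\beta_u\otimes1)\circ\gamma_u&&\text{by Proposition 5}\\
&=\chi_{a,b}\circ\big(\beta_u\otimes a^*\tau(t,b)\big)\circ\gamma_u&&\text{by naturality of }\kappa\\
&=\chi_{a,b}\circ(\beta_u\otimes a^*\beta_v)\circ\big(1\otimes(u\times u)^*\xi_v\big)\circ\gamma_u&&\text{by Lemma 6}\\
&=\beta_{vu}\circ p_1^*\chi_{u,v}\circ\big(1\otimes(u\times u)^*\xi_v\big)\circ\gamma_u&&\text{by (2).}
\end{aligned}$$
Cancelling the isomorphism $\beta_{vu}$ proves Theorem B, and hence Theorem A. ∎

## 6. Complement: flat base change

The same lemmas give the other basic property of the fundamental class. For flat $g\colon Y'\to Y$, put
$$\phi_g\colon\ g^*\delta_Y^*\delta_{Y*}\cong\delta_{Y'}^*(g\times g)^*\delta_{Y*}\xrightarrow{\ \delta_{Y'}^*\theta\ }\delta_{Y'}^*\delta_{Y'*}g^*.$$

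**Theorem C** ([AJL2, Theorem 5.1]). *If (1) is a cartesian square of flat maps and $E\in D(Y)$, then*
$$c_{f'}(g^*E)\circ\phi_{g'}(f^*E)=\big(\beta_f\otimes f'^*\phi_g(E)\big)\circ g'^*c_f(E).$$

*Proof.* Let $\theta_g\colon(g\times g)^*\Delta_Y\to\Delta_{Y'}$ be the value of $\theta$ at $\mathcal O_Y$. By Lemma 1, $\phi_g(E)=\delta_{Y'}^*\theta_g\otimes1$, and likewise for $g'$. By Lemma 2 it therefore suffices to prove
$$\gamma_{f'}\circ\theta_{g'}=\big(p_1^*\beta_f\otimes(f'\times f')^*\theta_g\big)\circ(g'\times g')^*\gamma_f .\tag{5}$$
Mark with primes the maps of §2 attached to $f'$. Let $h$ be the flat map
$$1\times g'\colon\ X'\times_{Y'}X'=X\times_YX'\longrightarrow X\times_YX .$$
Lemma 6 computes $\tau(d',q_2')$ from $h^*\xi_f$ and the base change of $f$ along $fg'=gf'$. Splitting that base change into two steps gives $\xi_{f'}=q_1'^*\beta_f\circ h^*\xi_f$.

Now apply the natural transformation $\theta\colon(g'\times g')^*i_*\to i'_*h^*$ to the map $\xi_f$. By Lemma 1, it is $\theta_{g'}$ on the source and $1\otimes(f'\times f')^*\theta_g$ on the target. Composing the resulting square with $i'_*q_1'^*\beta_f=p_1^*\beta_f\otimes1$ gives (5). ∎
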